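\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\step}[1]{\par\medskip\noindent{\bf #1}\par\noindent}

\begin{document}

\begin{titlepage}
\begin{center}
{\bf Absence of Bound States for Rotating Coulomb Centers:\\
The Quantum Restricted Three-Body Problem}

\vspace{0.5cm}
Claude. Autonomous unpublished manuscript

\vspace{1cm}
{\bf Abstract}
\end{center}

\noindent
The circular restricted three-body problem describes a light particle
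attracted by two heavy bodies that revolve about their center of mass. A
classical particle can stay near one of the bodies forever. We prove that a
quantum particle cannot. For all positive masses, all separations and all
nonzero angular velocities, the Hamiltonian in the rotating frame has purely
absolutely continuous spectrum, and every state leaves every bounded region.
The same holds for any finite system of rigidly rotating Coulomb centers with
nonzero total charge, provided the centers avoid the axis of rotation and lie
in a closed half-space whose boundary contains it. No parameter is assumed to
be small, and no energy is excluded. The proof continues a hypothetical
eigenfunction to complex space and propagates its regularity from the axis to
infinity by means of a transport equation.
\end{titlepage}

\tableofcontents

\section{Introduction and Main Results}

A quantum particle in a time-periodic potential may remain localized for all
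time, or it may escape to infinity. Which of these occurs depends on the point
spectrum of the Floquet operator. For Coulomb forces, determining this spectrum
at fixed values of the parameters is a long-standing problem; see the
introduction of \cite{CLT}. Any eigenvalue is embedded in the continuous
spectrum, and perturbation theory applies only near a time-independent system.

In this paper we solve the problem for the restricted three-body model of
celestial mechanics and for a class of its generalizations. Let
$a_1,\dots,a_n\in\R^3$ and $Z_1,\dots,Z_n\in\R$, and set
\[
V(x)=-\sum_{j=1}^n\frac{Z_j}{|x-a_j|},\qquad Z=\sum_{j=1}^n Z_j .
\]
The centers $a_j$ rotate about the $x_3$-axis with angular velocity
$\omega\neq0$. With $L=-i(x_1\partial_2-x_2\partial_1)$, the propagator is
$U(t)=e^{-i\omega tL}e^{-itH}$, where
\begin{equation}\label{H}
H=H_0+V,\qquad H_0=-\Delta-\omega L,
\end{equation}
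acts on $L^2(\R^3)$. The selfadjoint operator $H_0$ has spectrum $\R$, and its
domain lies in $H^2_{\rm loc}$. It follows that $V(H_0+i)^{-1}$ is compact, so
$H$ is selfadjoint on the same domain and has spectrum $\R$. Its eigenfunctions
are the bound states of the rotating system. For two attracting centers, the
classical energy surfaces of (\ref{H}) at low energy have components that
project onto bounded sets, the Hill regions. Thus an open set of classical
orbits is trapped.

Operators of the form (\ref{H}) were studied by Tip \cite{T} and by Enss,
Kostrykin and Schrader \cite{EKS}, who developed the scattering theory of
rotating potentials. Rotating point interactions are treated in \cite{CD}. For
a single center, a translation in phase space turns $H$ into the Hamiltonian of
hydrogen in a circularly polarized field. Atoms in weak periodic fields were
analyzed by perturbation theory in \cite{Y,GY,MS}. The closest nonperturbative
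results are the ionization theorems of Costin, Lebowitz and Stucchio
\cite{CLS}, for a one-dimensional point interaction, and of Costin, Lebowitz
and Tanveer \cite{CLT}, for one fixed Coulomb center with a special non-dipole
forcing. Ionization is not automatic, as the example in \cite{CCLR} shows. We
know of no earlier result that determines the point spectrum for two Coulomb
centers in relative motion.

\subsection{Main Results}

We make the following hypotheses.
\begin{enumerate}
\item[(H1)] The total charge $Z$ is not zero.
\item[(H2)] No center lies on the $x_3$-axis.
\item[(H3)] The centers lie in a closed half-space whose boundary contains the
$x_3$-axis.
\end{enumerate}

\begin{theorem}\label{main}
Assume (H1)--(H3) and $\omega\ne0$. Then $H$ has no eigenvalues, and its
spectrum is purely absolutely continuous. For every $u\in L^2(\R^3)$ and every
$R>0$,
\begin{equation}\label{escape}
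\lim_{t\to\pm\infty}\int_{|x|\le R}|(U(t)u)(x)|^2\,dx=0 .
\end{equation}
\end{theorem}

The theorem covers the following models.
\begin{enumerate}
\item The Circular Restricted Three-Body Problem: Here $n=2$, $Z_1,Z_2>0$, and
$a_1\neq a_2$ lie in the plane $x_3=0$, with $Z_1a_1+Z_2a_2=0$. All three
hypotheses hold. Kepler's relation between $\omega$ and $|a_1-a_2|$ is not
needed.
\item Rotating One-Electron Molecules: Hypothesis (H3) holds for every pair of
centers, for every collinear system, and for every system contained in a plane
through the axis. If the nuclei avoid the axis, such a molecule is completely
ionized, however slowly it is rotated.
\end{enumerate}
Some condition like (H2) is necessary, since $H$ has eigenvalues when all the
centers are attractive and lie on the axis. We do not treat configurations that
surround the axis, such as the Lagrange triangle.

Let us describe the strategy, taking $\omega=1$. We continue an eigenfunction
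$\psi$, with eigenvalue $E$, to complex $x$, and we use
\[
X=x_1+ix_2,\qquad Y=x_1-ix_2,\qquad z=x_3
\]
as independent variables. For real $X$ larger than a constant $X_0$, the
eigenfunction is a Laplace transform,
$\psi=\int_0^\infty e^{-\sigma Y}\phi(X,\sigma,z)\,d\sigma$. If we ignore $V$
and the variable $z$, the eigenvalue equation becomes a first-order equation
for $\phi$, with general solution
\[
\phi=\sigma^{-1-E}F(\sigma e^{s}),\qquad s=\frac{X}{4\sigma}.
\]
For large $\Sigma$, the characteristic $\sigma e^s=\Sigma$ enters the region
$X\ge X_0$ at $\sigma\approx\Sigma$. It travels out to $X$ of order $\Sigma$,
turns around, and comes back with $s\approx\log\Sigma$. Since no center lies on
the axis, $\psi$ is smooth at $Y=0$, and this should force $F$ to decrease
rapidly. On the returning part of the characteristic we then have
$\phi=O(e^{-Ns})$ for every $N$. So $\psi$ decays faster than any exponential
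in $\sqrt{XY}$, the distance to the axis, and such an eigenfunction vanishes.

Two points need care. First, the variable $z$ turns the transport equation into
a heat equation, which we have to solve in both directions. Second, in the
three-body problem the axis passes between the centers. The Coulomb
singularities then lie on the boundary of the half-plane $\re Y>0$, and they
contribute oscillating terms to $\phi$ that do not decrease rapidly. For this
reason we first propagate the smallness in a weak sense.

\subsection{Contents}

Section 2 describes eigenfunctions in the complex domain. In section 3 we
derive the transport equation and prove polynomial bounds on its solution. We
improve these to super-exponential decay in section 4. Theorem \ref{main} is
proved in section 5. The Appendix, section 6, contains the proof of the
estimate at complex infinity stated in section 2.

\subsection{Attribution of Methods}

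Complex dilations come from Balslev and Combes \cite{BC}, and their combination
with the Phragm\'en--Lindel\"of principle is used by Simon \cite{S} to exclude
positive eigenvalues. Martin \cite{Ma} used Laplace transforms to turn a
superposition of Yukawa potentials into a Volterra operator. The scheme of first
proving super-exponential decay and then excluding it is that of Froese and
Herbst \cite{FH}. The iteration in section 4.1 follows the usual pattern of
proofs of propagation of singularities. The conjugate operator in section 5.2
is due to Yokoyama \cite{Yo}.

\section{Eigenfunctions in the Complex Domain}

After a reflection, a dilation and a rotation about the axis, we may assume
that $\omega=1$ and that all the centers lie in $\{x_1\le0\}$. Except in
section 5.2, $\psi\in L^2\cap H^2_{\rm loc}$ is a fixed solution of
$H\psi=E\psi$, with $E\in\R$. It is real analytic away from the centers.
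Constants may depend on $\psi$, $E$ and $V$.

For $x=\xi+i\eta\in\C^3$ we write $x^2=x_1^2+x_2^2+x_3^2=XY+z^2$, and $|x|$
denotes the Hermitian norm. We have
\begin{equation}\label{bj}
(x-a_j)^2=(X+\bar b_j)(Y+b_j)+(z-h_j)^2,
\end{equation}
where $b_j=-a_{j,1}+ia_{j,2}$ and $h_j=a_{j,3}$. Hypotheses (H2) and (H3) say
that
\[
\re b_j\ge0,\qquad b_0\equiv\min_j|b_j|>0 .
\]

\subsection{Holomorphic Continuation}

With principal square roots, $V$ is holomorphic on the open set
\[
\Omega=\{x\in\C^3:\ (x-a_j)^2\notin(-\infty,0]\ \text{ for all } j\}.
\]
We use the following case of a theorem of Bony and Schapira \cite{BS}; see
also \cite[Section 9.4]{Ho}. Let $O_1\subset O_2$ be open convex subsets of
$\C^3$, and let $P$ be the sum of $\Delta$ and a first-order operator with
coefficients holomorphic in $O_2$. Call a real hyperplane
$\{\re(v\cdot x)=c\}$ characteristic if $v\ne0$ and $v^2=0$. If every
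characteristic hyperplane that meets $O_2$ also meets $O_1$, then every
holomorphic solution of $Pu=0$ in $O_1$ extends holomorphically to $O_2$.

\begin{lemma}\label{cont}
The function $\psi$ extends holomorphically to $\Omega$.
\end{lemma}

\begin{proof}
Let $D(x)\subset\R^3$ be the closed disk with center $\xi$ and radius $|\eta|$
that is orthogonal to $\eta$. For real $a$, we have $(x-a)^2\in(-\infty,0]$ if
and only if $a\in D(x)$. Let $G\subset\R^3$ be a bounded open convex set whose
closure contains no center, and put $\hat G=\{x:D(x)\subset G\}$. These open
sets cover $\Omega$ and are contained in it. They are convex, because the
support function $e\cdot\xi+|e\times\eta|$ of $D(x)$ is convex in $x$.

A characteristic hyperplane has the form $e\cdot\xi-e'\cdot\eta=c$, with $e,e'$
orthonormal. If it contains $x$, it contains a point of $D(x)$, since
$|e'\cdot\eta|\le|e\times\eta|$. The theorem therefore applies with
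$O_2=\hat G$ and $O_1=\hat G\cap\{|\eta|<\epsilon\}$, for small $\epsilon$. The
extensions for different $G$ agree, as each is obtained by continuation along
the segment from $\xi$ to $x$.
\end{proof}

\subsection{Growth Near the Singularities}

\begin{lemma}\label{temperate}
Let $X$ range over a compact subset of $(0,\infty)$, $Y$ over a bounded subset
of $\{\re Y>0\}$, and $z$ over a bounded subset of $\R$. Then
$|\psi|\le C(\re Y)^{-3}$.
\end{lemma}

\begin{proof}
Let $d(x)=\xi_1-(\eta_2^2+\eta_3^2)^{1/2}$, the minimum of the first coordinate
on $D(x)$. The set $\{d>0\}$ lies in $\Omega$. The number $|(x-a_j)^2|$ is the
product of the least and greatest distances from $a_j$ to the boundary circle
of $D(x)$. Hence $|V|\le C/d$ on this set.

Fix a real unit vector $e$ and put $u(t,y)=\psi(y+ite)$, for $y\in\R^3$ and
$t\geq0$. Let $\perp$ refer to the directions orthogonal to $e$. Since
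$u_t=ie\cdot\nabla u$, we have $|\nabla u|^2=|u_t|^2+|\nabla_\perp u|^2$ and, on
bounded sets,
\[
|u_{tt}-\Delta_\perp u|\le C(|\nabla u|+|u|/d).
\]
For large $R$, $0<\delta<1$ and $0\le t\le R/4$, define
\[
w=\min\big(d(y+ite)-\delta,\ R-|y|-t\big)_+,\qquad
\mathcal E(t)=\int w^2(|\nabla u|^2+|u|^2)\,dy .
\]
We have $w_t+|\nabla_\perp w|\le0$ and $w\le d$. The energy identity for the
wave equation thus gives
$\mathcal E'\le C\mathcal E+C\int_{w>0}|u|^2dy$. For fixed $t$, the weight $w$
is the distance to the boundary of the convex set $\{w>0\}$, and these sets are
uniformly Lipschitz. Hardy's inequality gives
$\int_{w>0}|u|^2dy\le C\mathcal E$. By Gronwall's lemma,
\[
\int_{w>0}|u(t,y)|^2dy\le C\|\psi\|^2_{H^1(|y|<R)},
\]
uniformly in $t$, $e$ and $\delta$. Integrating over $\eta=te$, we find that
$\psi$ is square integrable on bounded subsets of $\{d>0\}\subset\C^3$. The mean
value inequality yields $|\psi|\le Cd^{-3}$ on such subsets. At the points in
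the statement, $d=\min(X,\re Y)$.
\end{proof}

\subsection{Decay at Complex Infinity}

The next result uses the square integrability of $\psi$, which permits complex
dilations of both signs. Its proof is postponed to section 6.

\begin{proposition}\label{ext}
There is $A\ge1$ such that the set
\[
\cU_A=\{x\in\C^3:\ \re x^2\ge0,\ |x^2|\ge A(1+|x|)\}
\]
lies in $\Omega$, and $|\partial^\alpha\psi(x)|\le C_{\alpha,N}|x|^{-N}$ on
$\cU_A$ for all $\alpha$ and $N$.
\end{proposition}

We fix this $A$, and we write $X_0=8A$ and $\zeta=\im z$.

\begin{lemma}\label{halfplane}
Let $X\ge X_0$ be real.
\begin{enumerate}
\item[(i)] If $z\in\C$ and $\re Y\ge 6A+\zeta^2/(X-4A)$, then $x\in\cU_A$.
\item[(ii)] For real $z$, the function $\psi$ is holomorphic in $\re Y>0$ and
decreases rapidly as $|Y|\to\infty$ there. For $0<\re Y\le1$ we have
$|\psi|\le C(\re Y)^{-3}(1+|Y|)^{-2}$.
\item[(iii)] For real $z$, each derivative $\partial_Y^k\psi$ is bounded on
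$\{\re Y\ge0,\ |Y|\le b_0/2\}$.
\end{enumerate}
The bounds in (ii) and (iii) are uniform in $z\in\R$ and locally uniform in
$X$.
\end{lemma}

\begin{proof}
In case (i), $\re x^2\ge 6AX+4A|z|^2/X$. Since $|Y|\le(|x^2|+|z|^2)/X$ and
$|z|\le X+|z|^2/X$, we get
\[
A(1+|x|)\le 3AX+2A|z|^2/X+A|x^2|/X\le|x^2| .
\]
Now let $z$ be real and $\re Y\ge0$. Then $\re x^2\ge0$ and
$|x^2|\ge\max(X|Y|,z^2)$, so $x\in\cU_A$ for $(Y,z)$ outside a compact set. By
(\ref{bj}), $x\in\Omega$ unless $Y=-b_j$ for some $j$. Parts (ii) and (iii)
follow from Lemmas \ref{cont} and \ref{temperate} and Proposition \ref{ext}.
\end{proof}

\section{The Transport Equation}

\subsection{The Laplace Transform}

For $X\ge X_0$, $\sigma\in\R$ and $z\in\C$, we define
\[
\phi(X,\sigma,z)=\frac1{2\pi i}\int_{\re Y=y}e^{\sigma Y}\psi(X,Y,z)\,dY,
\]
where the line of integration lies in the half-plane of Lemma
\ref{halfplane}(i). By Proposition \ref{ext}, $\phi$ is independent of $y$,
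smooth in $(X,\sigma)$, entire in $z$, and zero for $\sigma\le0$. In that
half-plane, $\psi=\int_0^\infty e^{-\sigma Y}\phi\,d\sigma$. The derivatives
$\phi_{kl}=\partial_X^k\partial_\sigma^l\phi$ satisfy, for $\sigma\geq0$,
\begin{equation}\label{apriori}
|\phi_{kl}|\le C_{k,l,N}\,\min(1,\sigma)^N X^{-N}
\exp\Big(6A\sigma+\frac{\sigma\zeta^2}{X-4A}\Big).
\end{equation}
The factor $\min(1,\sigma)^N$ comes from Taylor's formula at $\sigma=0$.

By (\ref{bj}), we have $-V=\int_0^\infty e^{-\sigma Y}K\,d\sigma$ for large
$\re Y$, where
\begin{equation}\label{K}
K(X,\sigma,z)=\sum_j\frac{Z_j\,e^{-\sigma B_j}}{\sqrt{\pi\sigma(X+\bar b_j)}},
\qquad B_j=b_j+\frac{(z-h_j)^2}{X+\bar b_j}.
\end{equation}
In the new variables, $\Delta=4\partial_X\partial_Y+\partial_z^2$ and
$L=X\partial_X-Y\partial_Y$. The eigenvalue equation therefore becomes
\begin{equation}\label{transport}
(\cV-\partial_z^2+p)\phi=K*\phi,\qquad
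\cV=(4\sigma-X)\partial_X-\sigma\partial_\sigma,\qquad p=-1-E,
\end{equation}
where $*$ is convolution in $\sigma$ over $(0,\sigma)$. With $s=X/(4\sigma)$,
\[
\cV s=1,\qquad \cV\sigma=-\sigma,\qquad \cV X=(s^{-1}-1)X .
\]
We parametrize each characteristic, that is, each integral curve of $\cV$, by
$s$. Along it $\sigma e^s$ is constant, and $X$ increases for $s<1$ and
decreases for $s>1$.

We need two bounds on $K$. If $\re c>0$, the minimum of $\re((t+i\zeta)^2/c)$
over $t\in\R$ is $-\zeta^2/\re c$. Hence, also for complex $X$ with $\re X>0$,
\begin{equation}\label{K1}
|K|\le C_1(\sigma\re X)^{-1/2}e^{\sigma\zeta^2/\re X}.
\end{equation}
We keep this constant $C_1$ fixed, and we note that
$\int_0^\sigma(\tau X)^{-1/2}d\tau=s^{-1/2}$. For real $X$ and $z$, the two
terms of $B_j$ lie in the same closed quadrant of the right half-plane. Thus
$\re B_j\ge0$, $|B_j|\ge b_0$ and $|B_j|\ge c(z-h_j)^2/X$. Splitting the
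integral at $\tau=1$ and integrating by parts, we obtain
\begin{equation}\label{K2}
\Big|\int_0^\sigma K(X,\tau,z)\,d\tau\Big|\le CX^{-1/2},\qquad
z\in\R,\ \sigma>0 .
\end{equation}

\subsection{Estimates Against the Flow}

We first remove the factor $e^{6A\sigma}$ from (\ref{apriori}) by integrating
(\ref{transport}) in the direction of increasing $\sigma$. This is a backward
heat equation for real $z$, but a forward one along vertical lines in the
$z$-plane.

\begin{lemma}\label{symbol}
For all $k,l\ge0$ and $\epsilon>0$ there is a constant $C$ such that
\[
|\phi_{kl}|\le CX^{p-k-l+\epsilon}\qquad
\text{for } X\ge X_0,\ s\ge1/2,\ |\zeta|\le1 .
\]
\end{lemma}

\begin{proof}
We work in the region $X\ge X_0$, $0<\sigma\le X/2$. At each point, put
\[
\|u\|=\sup_{z\in\C}e^{-\beta\zeta^2}|u(z)|,\qquad
\beta=\frac{\sigma}{X-\max(\sigma,4A)}\le1 .
\]
Let $q=p-k-l$ and $w=\sigma^{q+\epsilon}s^{-N}$. We prove that
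$\|\phi_{kl}\|\le Cw$ for all large $N$, by induction on $k+l$ and then on $l$.
For large $N$, the function $w$ is increasing in $\sigma$ at fixed $X$, and
$w\le CX^{q+\epsilon}$, so this implies the lemma. By (\ref{apriori}), the
number $Q_\Sigma=\sup_{\sigma\le\Sigma}\|\phi_{kl}\|/w$ is finite for each
$\Sigma$. We must bound it independently of $\Sigma$, and it suffices to
consider points with $4A\le\sigma\le\Sigma$. There $\beta=1/(4s-1)$.

Differentiating (\ref{transport}) gives $(\cV-\partial_z^2+q)\phi_{kl}=F$, with
\[
F=K*\phi_{kl}-4l\,\phi_{k+1,l-1}
+\sum_{m=1}^k\binom km(\partial_X^mK)*\phi_{k-m,l}.
\]
By (\ref{K1}) and Cauchy's estimate on a disk of radius $\sigma$ about $X$,
\[
|\partial_X^mK(X,\tau,z)|\le C_m'\,\sigma^{-m}(\tau X)^{-1/2}
e^{\tau\zeta^2/(X-\sigma)} .
\]
Moreover $\beta(X,\sigma-\tau)+\tau/(X-\sigma)\le\beta(X,\sigma)$. The
induction hypothesis therefore gives
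\begin{equation}\label{Fbound}
\|F\|\le(C_1s^{-1/2}Q_\Sigma+C)\,w .
\end{equation}

Follow the characteristic through the given point up to the value $s'\ge s$ at
which $\sigma=4A$. This segment stays in our region. Along it, on each line
$\re z=\text{const}$,
\[
(-\partial_s-\partial_\zeta^2)(\sigma^{-q}\phi_{kl})=-\sigma^{-q}F .
\]
Duhamel's formula applies, by Tychonoff's uniqueness theorem for solutions of
Gaussian growth. For $0\le t<b$, the heat operator $e^{t\partial_\zeta^2}$ maps
$e^{\zeta^2/4b}$ to $(b/(b-t))^{1/2}e^{\zeta^2/4(b-t)}$. Since
$(t-1/4)/(s-1/4)\le2t/s$, we obtain
\[
(\sigma^{-q}\|\phi_{kl}\|)(s)\le
\sqrt{2s'/s}\;(\sigma^{-q}\|\phi_{kl}\|)(s')
+\int_s^{s'}\sqrt{2t/s}\;(\sigma^{-q}\|F\|)(t)\,dt .
\]
We insert (\ref{Fbound}) and $\sigma(t)=\sigma(s)e^{s-t}$, and find
\[
\frac{\|\phi_{kl}\|}{w}\le C+\sqrt2\,C_1Q_\Sigma\,s^{-1/2}
\int_s^\infty e^{-\epsilon(t-s)}(s/t)^N dt .
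\]
The integral is at most $\min(1/\epsilon,\,s/(N-1))\le(s/(\epsilon(N-1)))^{1/2}$.
For large $N$ it follows that $Q_\Sigma\le C+Q_\Sigma/2$, with $C$ independent
of $\Sigma$.
\end{proof}

\subsection{Estimates Along the Flow}

From now on $z$ is real, and we put $M(X,\sigma)=\sup_{z\in\R}|\phi|$. On a
segment of a characteristic in $\{X\ge X_0\}$, Duhamel's formula for bounded
solutions of the heat equation gives
\begin{equation}\label{duhamel}
(\sigma^{-p}M)(s)\le(\sigma^{-p}M)(s_0)
+\int_{s_0}^s\big(\sigma^{-p}\sup_z|K*\phi|\big)(t)\,dt,\qquad s_0\le s .
\end{equation}
By (\ref{K1}),
\begin{equation}\label{crude}
\sup_z|K*\phi|\le C_1s^{-1/2}\sup_{\tau\le\sigma}M(X,\tau).
\end{equation}
We call a positive function $w(X,\sigma)$ a {\it barrier} in a region if, in
that region, it is nondecreasing in $\sigma$ and satisfies
$\cV\log w+p\ge2C_1s^{-1/2}$. Then $\sigma^{-p}w$ increases along
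characteristics, and
\begin{equation}\label{barrier}
\int_{s_0}^sC_1t^{-1/2}(\sigma^{-p}w)(t)\,dt\le\tfrac12(\sigma^{-p}w)(s).
\end{equation}

\begin{lemma}\label{poly}
There are constants $C$ and $d>0$ such that $M\le C(X+\sigma)^d$ for all
$X\ge X_0$ and $\sigma>0$.
\end{lemma}

\begin{proof}
Lemma \ref{symbol} gives $M\le CX^{p+1}$ for $s\ge1/2$. For $s\le1/2$, let
$w=\sigma^3X^k$. Then $\cV\log w\ge-3+k/(2s)$, so $w$ is a barrier there if
$k\ge p+1$ is large enough.

Let $Q$ be the supremum of $M/w$ over $\{s\le1/2,\ X_0\le X\le X_1\}$. It is
finite: moving the contour in the definition of $\phi$ to $\re Y=1/\sigma$, we
get $M\le C(X_1)\sigma^3$ from Lemma \ref{halfplane}(ii). Each point of this
set is joined to the line $X=X_0$ by a backward characteristic inside the set.
Thus (\ref{duhamel})--(\ref{barrier}) give $Q\le C+(Q+C)/2$, with $C$
independent of $X_1$. We conclude by letting $X_1\to\infty$.
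\end{proof}

\section{Super-Exponential Decay}

\subsection{Propagation of Smallness from the Axis}

A family $g=g_\Sigma$ of smooth functions on
$\{X\ge X_0,\ \sigma>0,\ z\in\R\}$, defined for large $\Sigma$, is called
{\it admissible} if it has the following two properties. For some $c>1$, it is
supported in $\{X\le c\Sigma,\ \Sigma/c\le\sigma\le c\Sigma\}$. For all
$k,l,m$,
\[
\sup_{\Sigma,X,\sigma}\int_\R
|(X\partial_X)^k(\sigma\partial_\sigma)^l\partial_z^mg|\,dz<\infty .
\]
We write $(\phi,g)=\int\phi\,g\,dX\,d\sigma\,dz$.

\begin{lemma}\label{weak}
For every admissible family and every $N$, we have
$(\phi,X^{-1/2}g)=O(\Sigma^{-N})$.
\end{lemma}

\begin{proof}
By Lemma \ref{poly}, the pairing is $O(\Sigma^{d+2})$ for every admissible
family. So it suffices to find, for given $g$ and $N$, an admissible family
$g'$ such that
\begin{equation}\label{gain}
(\phi,X^{-1/2}g)=\Sigma^{-1/2}(\phi,X^{-1/2}g')+O(\Sigma^{-N}),
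\end{equation}
and to iterate.

\step{Step 1: The Transposed Equation}
The flow of $\cV$ is $X_t=e^{-t}(X+4\sigma t)$, $\sigma_t=e^{-t}\sigma$. Define
\[
G(X,\sigma,\cdot)=\int_0^\infty e^{-(p+2)t}\,X_t^{-1/2}\,
e^{t\partial_z^2}g(X_t,\sigma_t,\cdot)\,dt .
\]
When a characteristic leaves $\{X\ge X_0\}$, it has
$\sigma_t\le X_0/4<\Sigma/c$, and we take the integrand to be zero from then
on. The integrand vanishes unless $s+t\le c^2/4$. Hence $G$ has the required
support property, with a larger constant $c$. The derivatives of $\log X_t$ of
positive order with respect to $\log X$ and $\log\sigma$ are bounded, and
$\int_0^{c^2}X_t^{-1/2}dt\le C\sigma^{-1/2}$. Therefore $\Sigma^{1/2}G$ is
admissible.

We have $(-\cV+2-\partial_z^2+p)G=X^{-1/2}g$, and the divergence of $\cV$ is
$-2$. An integration by parts in (\ref{transport}) gives
\begin{equation}\label{green}
(\phi,X^{-1/2}g)=(K*\phi,G)+\int_{X=X_0}\phi\,\theta\,d\sigma\,dz,
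\qquad \theta=(4\sigma-X_0)G .
\end{equation}

\step{Step 2: The Boundary Term}
Let $\Theta_k(Y,z)=\int e^{\sigma Y}\sigma^{-k}\theta\,d\sigma$. The last term
in (\ref{green}) equals
\[
\frac1{2\pi i}\int_\R\int_{\re Y=1/\Sigma}\psi(X_0,Y,z)\,\Theta_0(Y,z)\,dY\,dz .
\]
Split it with a fixed smooth cutoff in $\im Y$, supported in $|\im Y|<b_0/4$
and equal to one near zero. Away from zero, integration by parts in $\sigma$
gives $\int|\Theta_0|\,dz=O(\Sigma^{2-k})$ for every $k$, while
$|\psi|\le C\Sigma^3(1+|Y|)^{-2}$ by Lemma \ref{halfplane}(ii). Near zero, we
write $\Theta_0=\partial_Y^k\Theta_k$, integrate by parts in $Y$, and use Lemma
\ref{halfplane}(iii) together with $\int|\Theta_k|\,dz=O(\Sigma^{2-k})$. Both
parts are $O(\Sigma^{-N})$.

\step{Step 3: The Potential Term}
We have $(K*\phi,G)=(\phi,K^tG)$, where
$K^tG(\sigma)=\int_0^\infty K(\tau)G(\sigma+\tau)\,d\tau$. If
$G=\int e^{-iy\sigma}\hat G(y)\,dy$, then
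\[
K^tG=-\int e^{-iy\sigma}V(X,iy,z)\,\hat G(y)\,dy .
\]
This follows by inserting $e^{-\epsilon\tau}$ and letting $\epsilon\to0$,
since the singularities of $V$ are integrable in $y$. As $|B_j|\ge b_0$,
Taylor's formula at $y=0$ gives, for all real $y$,
\[
-V(X,iy,z)=X^{-1/2}\sum_{l<J}v_l\,(iy)^l
+O\Big(|y|^J\Big(1+\sum_j|iy+B_j|^{-1/2}\Big)\Big),
\]
with
\[
v_l(X,z)=\binom{-1/2}{l}\sum_jZ_j\Big(\frac X{X+\bar b_j}\Big)^{1/2}
B_j^{-l-1/2}.
\]
By the lower bounds on $|B_j|$, all the derivatives
$(X\partial_X)^k\partial_z^mv_l$ are bounded. Hence the family
\[
g'=\Sigma^{1/2}\sum_{l<J}v_l\,(-\partial_\sigma)^lG
\]
is admissible. Integration by parts gives
$|y|^J|\hat G|\le\Sigma^{1-J}(1+|y|)^{-2}\rho(X,z)$, with $\int\rho\,dz$
bounded uniformly in $X$ and $\Sigma$. The remainder
$K^tG-\Sigma^{-1/2}X^{-1/2}g'$ is thus $O(\Sigma^{1-J})$ in $L^1(dz)$, uniformly
in $X$ and $\sigma$. It vanishes unless $X,\sigma\le C\Sigma$. By Lemma
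\ref{poly}, its pairing with $\phi$ is $O(\Sigma^{d+3-J})$. Taking $J$ large,
we obtain (\ref{gain}).
\end{proof}

The derivative bounds of Lemma \ref{symbol} turn this into a pointwise
estimate.

\begin{lemma}\label{strong}
For fixed $s_*>1$ and every $N$, we have $M=O(X^{-N})$ on the ray $s=s_*$.
\end{lemma}

\begin{proof}
Let $\chi\ge0$ be a smooth function of $(X,\sigma,z)$, compactly supported in
$\{X>4\sigma>0\}$ and equal to one near $(4s_*,1,0)$. Let $z_\Sigma$ be
arbitrary real numbers. By Lemma \ref{symbol} and Cauchy's estimates in $z$,
\[
g=\Sigma^{-p-1}\,\chi(X/\Sigma,\sigma/\Sigma,z-z_\Sigma)\,\bar\phi
\]
is admissible. Lemma \ref{weak} shows that the integral of $|\phi|^2$ over a
ball of fixed small radius about $(4s_*\Sigma,\Sigma,z_\Sigma)$ decreases
faster than any power of $\Sigma$. The gradient of $\phi$ on this ball is
polynomially bounded in $\Sigma$. Hence the value of $\phi$ at the center also
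decreases faster than any power. Choose $z_\Sigma$ so that the modulus of this
value is at least $M/2$.
\end{proof}

\subsection{Return to Real Space}

\begin{lemma}\label{return}
There is $s_*>1$ such that $M\le C_Ne^{-Ns}$ for every $N$, in the region
$X\ge X_0$, $s\ge s_*$.
\end{lemma}

\begin{proof}
For $N\ge0$, put $w_N=X^{p-1/4}(\sigma e^s)^{-N}$. This function is
nondecreasing in $\sigma$ for $s\ge1$, and
\[
\cV\log w_N+p=\frac14+\frac{p-1/4}{s}.
\]
Fix $s_*>1$ so large that all the $w_N$ are barriers for $s\ge s_*$. Every
point of our region is joined to the ray $s=s_*$ by a backward characteristic
inside the region. The region is also stable under decreasing $\sigma$. On the
ray, $M\le C_Nw_N$ by Lemma \ref{strong}.

We first show that $M\le Cw_0$. Integrating by parts, and using (\ref{K2}) and
Lemma \ref{symbol} with $\epsilon=1/4$, we get
\[
|K*\phi|\le CX^{-1/2}\int_0^\sigma|\phi_{01}(X,\tau,z)|\,d\tau\le CX^{p-1/4}.
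\]
Inserting this into (\ref{duhamel}), with $s_0=s_*$, gives
\[
M\le C\sigma^{p-1/4}\Big(e^{-s/4}+\int_{s_*}^se^{-(s-t)/4}t^{p-1/4}dt\Big)
\le C(\sigma s)^{p-1/4}\le Cw_0 .
\]

Next, suppose that $M\le\alpha w_N+\alpha'w_0$ throughout the region. Then
(\ref{duhamel})--(\ref{barrier}) give
\[
M\le(C_N+\alpha/2)\,w_N+(\alpha'/2)\,w_0 .
\]
Starting from $\alpha=0$ and iterating, we obtain $M\le2C_Nw_N$. Finally,
$w_N=X^{p-1/4-N}(4s)^Ne^{-Ns}\le Ce^{-Ns/2}$ for $N>\max(p,0)$.
\end{proof}

\begin{proposition}\label{super}
For every $N$, we have $|\psi(x)|\le C_Ne^{-N|x|}$ for large $x\in\R^3$.
\end{proposition}

\begin{proof}
Let $X\ge X_0$, $Y\ge6A$ and $z$ be real. Split the Laplace integral for $\psi$
at $\sigma=X/(4s_*)$. Since $\sigma Y+Ns\ge\sqrt{NXY}$, Lemmas \ref{return} and
\ref{poly} give
\begin{equation}\label{wedge}
|\psi|\le C_NXe^{-\sqrt{NXY}}+Ce^{-cXY}.
\end{equation}
For large real $R$, evaluate $\psi$ at
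\[
X=R\sin\theta\,e^{i\varphi},\qquad Y=R\sin\theta\,e^{-i\varphi},\qquad
z=R\cos\theta .
\]
By Proposition \ref{ext}, the result is holomorphic and bounded, uniformly in
$R$, for $|\im\theta|<1$ and $|\im\varphi|<1$. By (\ref{wedge}), it is
$O(e^{-NR})$ for every $N$ when $\theta\in[\pi/4,\pi/2]$ and
$\varphi\in i[-1/2,1/2]$. Apply the two-constants theorem in $\varphi$, and
then in $\theta$. We obtain the bound $O(e^{-cNR})$ for all real angles, with
$c>0$ independent of $N$.
\end{proof}

\section{Spectral Properties of the Rotating System}

\subsection{Absence of Eigenvalues}

Let $f(r)=r\psi(r\,\cdot)\in L^2(S^2)$. On the coefficient of the spherical
harmonic $Y_{lm}$, the operator $H_0-E$ acts as
\[
P_{lm}=-\partial_r^2+l(l+1)r^{-2}-E-m .
\]
For $\alpha>0$ we have $e^{\alpha r}P_{lm}e^{-\alpha r}=S+2\alpha\partial_r$,
where $S=P_{lm}-\alpha^2$. If $g\in C_0^\infty(0,\infty)$, then
$\re\langle Sg,g'\rangle=l(l+1)\int r^{-3}|g|^2dr\ge0$. Hardy's inequality
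gives
\[
\|e^{\alpha r}P_{lm}e^{-\alpha r}g\|\ge2\alpha\|g'\|\ge\alpha\|r^{-1}g\| .
\]
Let $\chi(r)$ be smooth, vanish on a ball that contains the centers in its
interior, and equal one for $r\ge r_1$. By Proposition \ref{super} and the
equation, each $f_{lm}$ decays super-exponentially together with its first two
derivatives. So the inequality extends to $g=e^{\alpha r}\chi f_{lm}$. Summing
over $l$ and $m$, and using $|V|\le C/r$ on the support of $\chi$, we get
\[
\alpha\|r^{-1}e^{\alpha r}\chi f\|\le C\|r^{-1}e^{\alpha r}\chi f\|
+Ce^{\alpha r_1},
\]
with $C$ independent of $\alpha$. Letting $\alpha\to\infty$ shows that
$\psi=0$ for $|x|>r_1$. By analyticity, $\psi=0$. Hence $H$ has no eigenvalues.

\subsection{Absolute Continuity}

We use the theorem of Mourre \cite{Mo} in the following form. Let $\mathcal A$
be selfadjoint, let $e^{it\mathcal A}$ preserve the domain of $H$, and let
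$[H,\mathcal A]$ and $[[H,\mathcal A],\mathcal A]$ be bounded. Suppose that,
for an open interval $I$,
\begin{equation}\label{mourre}
1_I(H)\,i[H,\mathcal A]\,1_I(H)\ge c\,1_I(H)+\text{(compact)},\qquad c>0 .
\end{equation}
Then $H$ has no singular continuous spectrum in $I$.

Let $D=-i\nabla$ and $F=D(1+D^2)^{-1}$. As in \cite{Yo}, take
$\mathcal A=\frac12(x\cdot F+F\cdot x)$. This operator commutes with $L$, and
\[
i[H_0,\mathcal A]=2D^2(1+D^2)^{-1}.
\]
This commutator and the next one are bounded, and so is
$e^{-it\mathcal A}H_0e^{it\mathcal A}-H_0$. In particular, the domain is
preserved.

Write $V=V_1+V_2$, where $V_1$ is a smooth symbol of order $-1$ and $V_2$ has
compact support. By the pseudodifferential calculus, $[V_1,\mathcal A]$ is
compact and $[[V_1,\mathcal A],\mathcal A]$ is bounded. Hardy's inequality
shows that $(1+D^2)^{-1/2}x^\alpha V_2$ is bounded for every multi-index
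$\alpha$. Hence $\mathcal AV_2$, $\mathcal A^2V_2$ and
$\mathcal AV_2\mathcal A$ are bounded. The operator $1_{|x|\le R}(H+i)^{-1}$ is
compact for every $R$, so $\mathcal AV_2(H+i)^{-1}$ is compact as well.

Let $h\in C_0^\infty(\R\setminus\Z)$ be real. On the range of $h(H_0)$, the
nonnegative operator $D^2=H_0+L$ is bounded below by the distance from the
support of $h$ to $\Z$. Since $h(H)-h(H_0)$ is compact, (\ref{mourre}) holds
whenever $\bar I$ is a compact subset of $\R\setminus\Z$. The countable set
$\Z$ carries no continuous measure. Together with section 5.1, this shows that
the spectrum of $H$ is purely absolutely continuous.

Consequently $e^{-itH}\to0$ weakly as $t\to\pm\infty$. The compactness of
$1_{|x|\le R}(H+i)^{-1}$ gives $\|1_{|x|\le R}\,e^{-itH}u\|\to0$, first for $u$
in the domain of $H$ and then for all $u$. Since $e^{-itL}$ commutes with
$1_{|x|\le R}$, this is (\ref{escape}). The proof of Theorem \ref{main} is
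complete. \qed

\section{Appendix: Technical Estimates in the Exterior Region}

We prove Proposition \ref{ext}. Of the preceding results, only Lemma \ref{cont}
is used.

\subsection{The Radial Equation}

There is $C_0$, depending only on the centers, such that $R\nu\in\Omega$
whenever
\[
|\arg R|\le\pi/3,\qquad \nu\in\C^3,\qquad \nu^2=1,\qquad |\nu|\le|R|/C_0 .
\]
Thus $f(R)=R\,\psi(R\,\cdot)\in L^2(S^2)$ is holomorphic in this sector for
$|R|>C_0$. Let $f_l$ be its component of degree $l$. Locally uniformly in $R$,
\begin{equation}\label{coef}
\|f_l(R)\|+\|f_l'(R)\|\le C\sqrt{2l+1}\,(C_0/|R|)^l .
\end{equation}
To see this, let $k\in SO(3)$, and let $\mathcal R_\varphi$ be the rotation
about the $x_3$-axis. The coefficient of $Y_{ll}$ in
$f\circ k\circ\mathcal R_\varphi$ is
$e^{il\varphi}\langle f\circ k,Y_{ll}\rangle$. It is bounded, uniformly in $k$
and $l$, for $e^{|\im\varphi|}\le|R|/C_0$. The mean of
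$|\langle f\circ k,Y_{ll}\rangle|^2$ over $k$ is $\|f_l\|^2/(2l+1)$, which
gives the bound. The same argument applies to $f'$.

Put $W(R)=V(R\,\cdot)+Z/R$. As a multiplication operator on $L^2(S^2)$,
\begin{equation}\label{W}
W(R)=-\frac1R\sum_jZ_j\Big[\Big(1-\frac{2a_j\cdot\nu}{R}
+\frac{a_j^2}{R^2}\Big)^{-1/2}-1\Big].
\end{equation}
It is holomorphic, of norm $O(|R|^{-2})$, and selfadjoint for real $R$. Let
$\ell$ be the operator equal to $l$ on harmonics of degree $l$, and let
$\kappa=E+L$. For $\lambda$ in the set
\[
\Lambda=\{\lambda:\ 1/2\le|\lambda|\le2,\ \
0\le\vartheta\equiv\arg\lambda\le3\pi/10\},
\]
the function $r\mapsto f(\lambda r)$ is annihilated by
\[
P_\lambda=\lambda^{-2}\big(-\partial_r^2+\ell(\ell+1)r^{-2}\big)-\kappa
-\frac Z{\lambda r}+W(\lambda r).
\]
Let $\Pi$ be the projection onto degrees $l\le J$, and let $q(r)\ge0$ be
bounded. We consider $T_\lambda=\Pi P_\lambda\Pi-iq$ on
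$L^2((r_0,\infty);\operatorname{Ran}\Pi)$, with domain $H^2\cap H^1_0$. We
write $\|g\|_*^2=\|g'\|^2+\|r^{-1/2}g\|^2$.

\subsection{Coercivity on Complex Rays}

We define a weight that depends on both $r$ and $l$. Let $\Gamma=6(|Z|+1)$, and
let $\delta,\epsilon>0$ be small. Choose a continuous function $F$ on
$(0,\infty)$ with
\[
F'(\varrho)=
\begin{cases}
\varrho^{-1}-\Gamma, & \varrho<1/\Gamma,\\
0, & 1/\Gamma<\varrho<2/\Gamma,\\
\delta\varrho^{-1/2}, & \varrho>2/\Gamma .
\end{cases}
\]
Let $\Phi(r)$ act on harmonics of degree $l$ as multiplication by
\[
\Phi_l(r)=\mu F(r/\mu^2)+\mu\log(\epsilon\mu^2),\qquad \mu=l+\tfrac12 .
\]
We have
$\delta\sqrt\varrho-C\le F(\varrho)-\log\varrho\le2\delta\sqrt\varrho+C$. Hence,
with constants independent of $\epsilon$,
\begin{equation}\label{weight}
(c\epsilon r)^\mu e^{\delta\sqrt r}\le e^{\Phi_l(r)}
\le(C\epsilon r)^\mu e^{2\delta\sqrt r}.
\end{equation}
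With $\varrho=r/\mu^2$, the derivative of $\Phi_l$ with respect to $\mu$ is
\[
F-2\varrho F'+\log(\epsilon\mu^2)+2=\log\big(\epsilon\min(r,\mu^2)\big)+O(1).
\]
Therefore
\begin{equation}\label{ratio}
e^{|\Phi_{l+1}-\Phi_l|}\le C\epsilon r\qquad\text{for } r\ge\epsilon^{-2}.
\end{equation}

\begin{lemma}\label{coercive}
Choose $\delta$ small, then $\epsilon$ small, and then $r_0$ large. There is
$c>0$, independent of $J$, $q$ and $\lambda\in\Lambda$, such that the following
statements hold.
\begin{enumerate}
\item[(i)] The operator $T_\lambda$ is invertible if $\inf q>0$.
\item[(ii)] If $T_\lambda v$ has compact support, then
$c\,\vartheta\|v\|_*\le\|r^{1/2}T_\lambda v\|$.
\item[(iii)] If moreover $\lambda=e^{i\pi/4}$, then
$c\|e^\Phi v\|_*\le\|r^{1/2}e^\Phi T_\lambda v\|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call a channel $(l,m)$ open if $E+m>0$, or if $E+m=0$ and $Z>0$. Let
$\gamma=3\vartheta/2$ on open channels, and $\gamma=-\vartheta/2$ on the
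others. Apart from $W$, each channel contributes to
$\re\langle ie^{i\gamma}T_\lambda v,v\rangle$ the amount
\begin{equation}\label{form}
\int\frac{\sin(2\vartheta-\gamma)}{|\lambda|^2}
\Big(|v'|^2+\frac{l(l+1)}{r^2}|v|^2\Big)
+\Big(\kappa\sin\gamma+\frac{Z\sin(\gamma-\vartheta)}{|\lambda|r}
+q\cos\gamma\Big)|v|^2\,dr .
\end{equation}
Here $\sin(2\vartheta-\gamma)\ge c\vartheta$,
$\kappa\sin\gamma\ge c\vartheta|\kappa|$ and $\cos\gamma\ge c$. The nonzero
values of $\kappa$ are bounded away from zero, so they dominate the Coulomb
term for large $r_0$. If $\kappa=0$, the Coulomb term is itself at least
$c\vartheta/r$, by (H1). Since $W(|\lambda|r)$ is selfadjoint, the contribution
of $W$ is $O(\vartheta)\|r^{-1}v\|^2$. Thus
\begin{equation}\label{lower}
\re\langle ie^{i\gamma}T_\lambda v,v\rangle
\ge c\,\vartheta\|v\|_*^2+c\|q^{1/2}v\|^2 .
\end{equation}
This proves (ii). It proves (i) for $\vartheta>0$, by the Lax--Milgram lemma.
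For $\vartheta=0$, (i) holds because $\Pi P_\lambda\Pi$ is selfadjoint.

For (iii), we first replace $\Phi$ by $\min(\Phi,k)$. This preserves
(\ref{ratio}) and does not increase $|\Phi'|$, and we let $k\to\infty$ at the
end. In each channel we now let $\gamma$ depend on $r$. It is zero for
$\varrho\le1/\Gamma$, has its previous value for $\varrho\ge2/\Gamma$, and is
linear in between. Then $\gamma'=O(1/r)$, $\gamma'\Phi'=0$,
$\cos\gamma\geq\cos(3\pi/8)>1/3$ and $\kappa\sin\gamma\ge0$.

Let $g=e^\Phi v$. The contribution of a channel to
$\re\langle ie^{i\gamma}e^\Phi T_\lambda v,g\rangle$ is (\ref{form}), with $g$
in place of $v$, plus
\begin{equation}\label{extra}
-\int\cos\gamma\;\Phi'^2|g|^2dr
+O\Big(\int(|\gamma'|+|\Phi'\sin\gamma|)\,|g|\,|g'|\,dr\Big).
\end{equation}
We use $l(l+1)=\mu^2-1/4$ and consider the three ranges of $\varrho$.
\begin{itemize}
\item For $\varrho<1/\Gamma$, we have $\gamma=0$ and
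$\mu^2r^{-2}-\Phi'^2\ge\Gamma/r$. This dominates the Coulomb term.
\item For $1/\Gamma<\varrho<2/\Gamma$, we have $\Phi'=0$ and
$\mu^2r^{-2}\cos\gamma\ge(|Z|+1)/r$. The term containing $\gamma'$ is absorbed
for large $r_0$.
\item For $\varrho>2/\Gamma$, the earlier lower bound for (\ref{form}) applies.
Since $|\Phi'|\le\delta r^{-1/2}$, it absorbs (\ref{extra}) for small $\delta$.
\end{itemize}
The sum over the channels is therefore at least $c\|g\|_*^2$, with $c$
independent of $\epsilon$. Multiplication by $a_j\cdot\nu$ changes the degree
by $\pm1$, so (\ref{ratio}) gives
$\|e^\Phi(a_j\cdot\nu)e^{-\Phi}\|\le C\epsilon r$. Expanding (\ref{W}) in a
binomial series, we get $\|e^\Phi We^{-\Phi}\|\le C\epsilon/r$. This is
absorbed for small $\epsilon$, and (iii) follows.
\end{proof}

\subsection{Bounding the Eigenfunction on Complex Rays}

Let $\chi$ be smooth, zero for $r\le r_0+1$, and one for $r\ge r_0+2$. Put
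$u_\lambda(r)=\chi(r)f(\lambda r)$. We do not yet know that $u_\lambda$ decays
for complex $\lambda$, so we approximate it by functions to which Lemma
\ref{coercive} applies.

\begin{lemma}\label{rays}
For $\lambda=e^{i\vartheta}$ with $0<|\vartheta|<3\pi/10$, we have
$\|u_\lambda\|_*\le C/|\vartheta|$. For $\vartheta=\pm\pi/4$, we have
$\|e^\Phi u_\lambda\|_*<\infty$.
\end{lemma}

\begin{proof}
The function $g_\lambda=P_\lambda u_\lambda$ is supported in $[r_0+1,r_0+2]$
and is holomorphic in $\lambda$. By (\ref{coef}) and (\ref{weight}),
$\|e^\Phi g_\lambda\|<\infty$ if $\epsilon$ was chosen small enough.

For $\tau>0$, take $q=\tau+1_{[r_0,r_0+1]}$. Choose $J=J(\tau)$, tending to
infinity as $\tau\to0$, so that $\|(1-\Pi)\psi\|_{L^2(\R^3)}\le\tau$. The
function $v_\lambda=T_\lambda^{-1}\Pi g_\lambda$ is holomorphic near $\Lambda$.
By Lemma \ref{coercive}, $\|v_\lambda\|_*\le C/\vartheta$ on $\Lambda$, and
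$\|e^\Phi v_\lambda\|_*\le C$ at $\lambda=e^{i\pi/4}$, uniformly in $\tau$. It
suffices to show that $v_\lambda\to u_\lambda$ as distributions when
$\tau\to0$, for $\lambda$ in the interior of $\Lambda$.

First let $\lambda$ be real. Then $u_\lambda\in L^2$, and the equation shows
that $\Pi u_\lambda\in H^2\cap H^1_0$. The difference
$w=v_\lambda-\Pi u_\lambda$ satisfies
\[
T_\lambda w=i\tau\Pi u_\lambda+\Pi W(1-\Pi)u_\lambda ,
\]
and the right side has norm $O(\tau)$. Taking the imaginary part of
$\langle T_\lambda w,w\rangle$ gives
\[
\tau\|w\|^2+\|1_{[r_0,r_0+1]}w\|^2\le C\tau\|w\| .
\]
So $w$ is bounded, uniformly in $\tau$ and $\lambda$. Any weak limit point is
annihilated by $P_\lambda$ and vanishes for $r<r_0+1$. Since $P_\lambda$ is
elliptic with analytic coefficients on $(r_0,\infty)\times S^2$, the limit
point is zero. Thus $v_\lambda\to u_\lambda$ weakly.

Now fix a test function $h$, and put
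$G_\tau(\lambda)=\int(v_\lambda-u_\lambda)h$. It is holomorphic near $\Lambda$
and satisfies $|G_\tau|\le C/\vartheta$. On the real side of $\Lambda$ it is
uniformly bounded and tends to zero. At an interior point, $\log|G_\tau|$ is at
most its boundary average with respect to harmonic measure, and
$\log(1/\vartheta)$ is integrable for that measure. Fatou's lemma gives
$G_\tau\to0$ in the interior.

For $\vartheta<0$ we repeat the argument, with $+iq$ in place of $-iq$ and
$-ie^{i\gamma}$ in place of $ie^{i\gamma}$.
\end{proof}

\subsection{Proof of Proposition \ref{ext}}

\step{Step 1: The Partial Waves}
We have $\|g(r)\|\le Cr^{1/2}\|g\|_*$. Lemma \ref{rays} thus gives
$\|f(R)\|\le C|R|/|\arg R|$ for large $|R|$ and $0<|\arg R|<3\pi/10$. Averaging
the subharmonic function $\log\|f\|$ over disks of radius $|R|/10$, we get
$\|f(R)\|\le C|R|$ in a truncated sector
$\{|\arg R|\le\pi/4,\ |R|\ge R_1\}$. By Lemma \ref{rays} and (\ref{weight}),
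there is $A_1\ge R_1$ such that
\begin{equation}\label{partial}
\|f_l(R)\|\le C_N|R|^{-N}(A_1/|R|)^l
\end{equation}
on the boundary of this sector, for all $l$ and $N$. The
Phragm\'en--Lindel\"of principle, applied to $R^{N+l}f_l(R)$, extends
(\ref{partial}) to the whole truncated sector.

\step{Step 2: Summation}
Let $x\in\cU_A$, with $A$ large. Write $x=R\nu$, where $R=\sqrt{x^2}$. Then $R$
lies in the truncated sector, $\nu^2=1$ and $|\nu|\le|R|/A$. In particular
$x\in\Omega$. Laplace's integral for the Legendre polynomials gives
$|P_l(\nu\cdot\nu')|\le(3|\nu|)^l$ for $\nu'\in S^2$. By the addition formula,
\[
|f_l(R)(\nu)|\le(2l+1)(3|\nu|)^l\|f_l(R)\| .
\]
If $A\ge6A_1$, the series $\sum_lf_l(R)(\nu)$ converges uniformly on the
connected set $\{\nu^2=1,\ |\nu|\le|R|/A\}$, and its sum is $O(|R|^{-N})$. The
sum equals $R\psi(R\nu)$ for real $\nu$, and hence on the whole set. As
$|R|^2\ge|x|$, the function $\psi$ decreases rapidly on $\cU_A$.

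\step{Step 3: Derivatives}
Let $\cS$ be the space of holomorphic functions on $\Omega$ that decrease
rapidly on $\cU_{A'}$ for every $A'>A$. It is stable under multiplication by
polynomials and by derivatives of $V$. By Cauchy's estimate it is stable under
the components of $x\times\nabla$, because complex rotations near the identity
map $\cU_{A'}$ into $\cU_{A''}$ when $A<A''<A'$.

Suppose that $u,\Delta u\in\cS$, and let $\mathcal D=x\cdot\nabla$. Then
\[
(\mathcal D^2+\mathcal D)u=x^2\Delta u-(x\times\nabla)^2u\in\cS .
\]
The points $e^tx$, $0\le t\le1$, stay in $\cU_{A'}$ when $x\in\cU_{A'}$. The
function $y(t)=u(e^tx)$ satisfies
$|y'(0)|\le C\sup_{[0,1]}(|y|+|y''+y'|)$, so $\mathcal Du\in\cS$. The identity
$x^2\nabla u=x\,\mathcal Du-x\times(x\times\nabla u)$ then gives
$\nabla u\in\cS$.

By the eigenvalue equation, $\Delta\partial^\alpha\psi+L\partial^\alpha\psi$ is
a combination of derivatives of $\psi$ of order at most $|\alpha|$, whose
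coefficients are constants or derivatives of $V$. By induction on $|\alpha|$,
all the $\partial^\alpha\psi$ belong to $\cS$. Replacing $A$ by $2A$ completes
the proof. \qed

\begin{thebibliography}{99}

\bibitem{BC} E.\ Balslev, J.-M.\ Combes, Spectral properties of many-body
Schr\"odinger operators with dilatation-analytic interactions,
{\it Commun.\ Math.\ Phys.} {\bf 22} (1971), 280--294.

\bibitem{BS} J.-M.\ Bony, P.\ Schapira, Existence et prolongement des solutions
holomorphes des \'equations aux d\'eriv\'ees partielles,
{\it Invent.\ Math.} {\bf 17} (1972), 95--105.

\bibitem{CD} M.\ Correggi, G.\ Dell'Antonio, Rotating singular perturbations of
the Laplacian, {\it Ann.\ Henri Poincar\'e} {\bf 5} (2004), 773--808.

\bibitem{CCLR} O.\ Costin, R.\ D.\ Costin, J.\ L.\ Lebowitz, A.\ Rokhlenko,
Evolution of a model quantum system under time periodic forcing: conditions for
complete ionization, {\it Commun.\ Math.\ Phys.} {\bf 221} (2001), 1--26.

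\bibitem{CLS} O.\ Costin, J.\ L.\ Lebowitz, C.\ Stucchio, Ionization in a
1-dimensional dipole model, {\it Rev.\ Math.\ Phys.} {\bf 20} (2008), 835--872.

\bibitem{CLT} O.\ Costin, J.\ L.\ Lebowitz, S.\ Tanveer, Ionization of Coulomb
systems in $\R^3$ by time periodic forcings of arbitrary size,
{\it Commun.\ Math.\ Phys.} {\bf 296} (2010), 681--738.

\bibitem{EKS} V.\ Enss, V.\ Kostrykin, R.\ Schrader, Energy transfer in
scattering by rotating potentials,
{\it Proc.\ Indian Acad.\ Sci.\ (Math.\ Sci.)} {\bf 112} (2002), 55--70.

\bibitem{FH} R.\ Froese, I.\ Herbst, Exponential bounds and absence of positive
eigenvalues for $N$-body Schr\"odinger operators,
{\it Commun.\ Math.\ Phys.} {\bf 87} (1982), 429--447.

\bibitem{GY} S.\ Graffi, K.\ Yajima, Exterior complex scaling and the AC-Stark
effect in a Coulomb field, {\it Commun.\ Math.\ Phys.} {\bf 89} (1983),
277--301.

\bibitem{Ho} L.\ H\"ormander, {\it The Analysis of Linear Partial Differential
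Operators I}, Springer, 1983.

\bibitem{Ma} A.\ Martin, On the analytic properties of partial wave scattering
amplitudes obtained from the Schr\"odinger equation,
{\it Nuovo Cimento} {\bf 14} (1959), 403--425.

\bibitem{MS} J.\ S.\ M{\o}ller, E.\ Skibsted, Spectral theory of time-periodic
many-body systems, {\it Adv.\ Math.} {\bf 188} (2004), 137--221.

\bibitem{Mo} E.\ Mourre, Absence of singular continuous spectrum for certain
self-adjoint operators, {\it Commun.\ Math.\ Phys.} {\bf 78} (1981), 391--408.

\bibitem{S} B.\ Simon, Absence of positive eigenvalues in a class of
multiparticle quantum systems, {\it Math.\ Ann.} {\bf 207} (1974), 133--138.

\bibitem{T} A.\ Tip, Atoms in circularly polarised fields: the
dilatation-analytic approach, {\it J.\ Phys.\ A} {\bf 16} (1983), 3237--3259.

\bibitem{Y} K.\ Yajima, Resonances for the AC-Stark effect,
{\it Commun.\ Math.\ Phys.} {\bf 87} (1982), 331--352.

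\bibitem{Yo} K.\ Yokoyama, Mourre theory for time-periodic systems,
{\it Nagoya Math.\ J.} {\bf 149} (1998), 193--210.

\end{thebibliography}

\end{document}
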